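# Zhedanov's criterion for umbral classical polynomials by one change of basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhedanov characterized the umbral classical orthogonal polynomials by a system of moment equations. We show that one change of basis splits this system into a triangular part, which is always solvable, and the definition of orthogonality. This proves necessity, sufficiency and uniqueness together. A single further identity gives his structure theory for banded raising operators, without determinants. One order bound in that theory is false as stated. We give a counterexample and prove a corrected version.

## 1. The theorem and previous work

Let $\sigma$ be a linear functional on $\mathbb C[x]$. Monic polynomials $P_n$, with $\deg P_n=n$, are *orthogonal* for $\sigma$ if
$$\sigma(x^mP_n)=0\quad(m<n),\qquad h_n:=\sigma(x^nP_n)\ne0 .$$
Equivalently, $\sigma(P_mP_n)=h_n\delta_{mn}$ with $h_n\neq0$. Fix such $\sigma$ and $P_n$.

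Let $\mu_0=0$ and $\mu_n\ne0$ for $n\ge1$. Define
$$\mathcal Dx^n=\mu_nx^{n-1},\qquad Q_n=\mathcal DP_{n+1}/\mu_{n+1}.$$
Then $Q_n$ is monic of degree $n$. The $P_n$ are *umbral classical* if the $Q_n$ are orthogonal for some functional $\tau$. Write
$$g_n=\sigma(x^n),\qquad \tilde g_n=\tau(x^n),\qquad \tilde h_n=\tau(x^nQ_n),$$
with the conventions $\tilde g_{-1}=0$ and $Q_{-1}=0$.

The following is the main result of [Z] (Propositions 1–3 and system (2.17) there).

**Theorem 1.** *Let $\tau$ be any linear functional. The $Q_n$ are orthogonal for $\tau$ if and only if there are numbers $R_{ms}$, with $\nu_{m+1}:=R_{m,m+1}\ne0$, such that*
$$\mu_n\tilde g_{n+m-1}=\sum_{s=0}^{m+1}R_{ms}\,g_{n+s}\qquad(m,n\ge0).\tag{1}$$
*The $R_{ms}$ are then unique, and $\nu_{m+1}=\mu_{m+1}\tilde h_m/h_{m+1}$.*

### Previous work

The cases of the derivative and the $q$-derivative go back to Hahn, and the moment equation for the derivative to Geronimus (see [Z]). Differential operators with polynomial coefficients were treated by Krall and Sheffer [KS] and by Kwon and Yoon [KY].

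For arbitrary $\mu_n$, the only proof I know is Zhedanov's. It is already short, and it has these steps:

1. Construct the family of operators $\mathcal R$ with $\mathcal RQ_n=\nu_{n+1}P_{n+1}$.
2. Compute two pairings in the bases $P_n,Q_n$, and choose the $\nu_n$ so that they agree.
3. Extend bilinearly to an adjointness relation.
4. Prove the converse separately, assuming that $\tau$ is nondegenerate.
5. Return to monomials to obtain (1).

Testing a functional against the $P_n$ is a standard device in Maroni's algebraic theory [M]; see [CP, §1]. I take that idea from there, but use no result of that theory.

### What is new

* **The proof of Theorem 1 (§2).** It is a single equivalence. It needs no preliminary construction of $\mathcal R$, no choice of normalization and no separate converse. Nondegeneracy of $\tau$ and the relation $\mathcal RQ_n=\nu_{n+1}P_{n+1}$ are conclusions rather than hypotheses.
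* **The proof of the banded theory (§3).** One identity replaces the coefficient comparisons and the determinant argument used in [Z, Proposition 6 and §5].
* **A correction (§4).** The order bound in [Z, Proposition 5] fails. I prove that the equivalence it was meant to establish is nevertheless true.

Sections 2–4 use only linear algebra. Section 2 alone is the complete proof of the main theorem.

## 2. Proof of Theorem 1

Fix $m$. Equations (1) say that
$$\tau(x^m\mathcal Df)=\sum_{s=0}^{m+1}R_{ms}\,\sigma(x^sf)\tag{2}$$
for $f$ in the basis $1,x,x^2,\dots$. Use the basis $P_0,P_1,\dots$ instead. Since $\sigma(x^sP_n)=0$ for $s<n$, the equations become
$$\mu_n\,\tau(x^mQ_{n-1})=\sum_{s=n}^{m+1}R_{ms}\,\sigma(x^sP_n)\qquad(n\ge0).$$

* Those with $n\le m+1$ form a triangular system with nonzero diagonal $h_0,\dots,h_{m+1}$. They always have exactly one solution, and the last of them reads $\mu_{m+1}\tilde h_m=\nu_{m+1}h_{m+1}$.
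* Those with $n>m+1$ have an empty right side. They say that $\tau(x^mQ_k)=0$ for all $k>m$.

So a solution with $\nu_{m+1}\ne0$ exists exactly when $\tilde h_m\ne0$ and $\tau(x^mQ_k)=0$ for all $k>m$. Taken over all $m$, this is the definition of orthogonality of the $Q_n$. ∎

**The operator form.** When these conditions hold, put $\mathcal Rx^m=\sum_sR_{ms}x^s$. Then (2) is the adjointness relation
$$\tau(p\,\mathcal Df)=\sigma(f\,\mathcal Rp)\qquad(p,f\in\mathbb C[x]).$$
For $p=Q_n$ and $\deg f\le n$ the left side vanishes. Hence $\mathcal RQ_n=\nu_{n+1}P_{n+1}$. This gives the eigenvalue equations of [Z]:
$$\mathcal{RD}P_{n+1}=\mu_{n+1}\nu_{n+1}P_{n+1},\qquad \mathcal{DR}Q_n=\mu_{n+1}\nu_{n+1}Q_n .$$

## 3. Recurrences for $\mu$ and banded operators

In §§3–4, assume that the conditions of Theorem 1 hold. Put $t_N=\tilde g_{N-1}$, and encode row $m$ of $\mathcal R$ by the Laurent polynomial
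$$\rho_m=x^{-m}\,\mathcal Rx^m=\sum_{s\ge-1}K_m^{(s)}x^{-s}.$$
Thus $K_m^{(s)}=R_{m,m-s}$ for $s\le m$, and $K_m^{(s)}=0$ for $s>m$.

We say that $\mathcal R$ has *width at most $w$* if every $\rho_m$ lies in the span of the $w$ monomials $x,1,\dots,x^{2-w}$. In [Z, (4.1)] this is called a local operator with $w$ diagonals. A *recurrence of order at most $k$* for $\mu$ is a relation $\sum_{i=0}^k\alpha_i\mu_{n-i}=0$, valid for all large $n$, with constants $\alpha_i$ not all zero.

System (1) now reads
$$\sigma(x^N\rho_m)=\mu_{N-m}\,t_N\qquad(0\le m\le N).\tag{3}$$
Consequently, for any constants $\alpha_0,\dots,\alpha_k$,
$$\sigma\Big(x^{n+m}\sum_{i=0}^k\alpha_i\rho_{m+i}\Big)=t_{n+m}\sum_{i=0}^k\alpha_i\mu_{n-i}\qquad(n\ge k,\ m\ge0).\tag{4}$$

We need one observation.

**(F)** *If $\rho$ is a nonzero Laurent polynomial, then $\sigma(x^N\rho)\ne0$ for arbitrarily large $N$. Likewise, $t_N\ne0$ for arbitrarily large $N$.*

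Otherwise, for large $M$, the nonzero polynomial $p=x^M\rho$ would satisfy $\sigma(pf)=0$ for all $f$. But $\sigma(pP_{\deg p})\ne0$. The second claim is the same argument for $\tau$ and $\rho=1$.

**Theorem 2** (compare [Z, Proposition 6, (5.13), (5.16), (5.20)]).

**(a)** *For constants $\alpha_0,\dots,\alpha_k$, the following are equivalent:*

* *(i) $\sum_i\alpha_i\mu_{n-i}=0$ for all large $n$;*
* *(ii) $\sum_i\alpha_i\rho_{m+i}=0$ for all $m\ge0$, that is, every diagonal $K^{(s)}$ satisfies the reversed recurrence;*
* *(iii) $\sum_i\alpha_i\mu_{n-i}=0$ for all $n\ge k$.*

**(b)** *If $\mu$ has a recurrence of order at most $k$, then $\mathcal R$ has width at most $k+1$.*

**(c)** *Suppose $\mu$ has a recurrence, and let $j+1$ be the least order. Then $j\ge1$. After a rescaling $\mu_n\mapsto q^{-n}\mu_n$, which is unnecessary if $\sum\alpha_i=0$ in the minimal recurrence, there is a polynomial $\pi=\sum_{s=-1}^j\varepsilon_sx^{j-s}$ with*
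$$\tau(x^{j-1}f)=\sigma(\pi f)\qquad(f\in\mathbb C[x]).\tag{5}$$

*Proof.* (a) For (i)⇒(ii), fix $m$ in (4), let $n$ be large, and apply (F). For (ii)⇒(iii), fix $n$ in (4) and choose $m$ with $t_{n+m}\ne0$. The implication (iii)⇒(i) is trivial.

(b) By (ii), every $\rho_m$ lies in the span of $\rho_0,\dots,\rho_{k-1}$. These involve only $x,1,\dots,x^{1-k}$.

(c) Minimality gives $\alpha_0\alpha_{j+1}\ne0$. Orders $0$ and $1$ are impossible, by (iii) at $n=1$. So $j\ge1$.

The substitution
$$(\mu_n,\ t_N,\ \rho_m)\mapsto(q^{-n}\mu_n,\ q^Nt_N,\ q^m\rho_m)$$
preserves (3) and replaces $\alpha_i$ by $q^{-i}\alpha_i$. Taking $1/q$ to be a root of $\sum\alpha_iz^i$, we may assume that
$$\sum_{i=0}^{j+1}\alpha_iz^i=(1-z)\sum_{i=0}^j\beta_iz^i .$$
By (iii), $\sum_i\beta_i\mu_{n-i}$ is constant for $n\ge j$. The constant is nonzero by minimality, so we scale the $\beta_i$ to make it $1$. Now (4), with the coefficients $\beta_i$ and $m=0$, gives
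$$\sigma\Big(x^n\sum_{i=0}^j\beta_i\rho_i\Big)=\tilde g_{n-1}\qquad(n\ge j).$$
This is (5) with $\pi=x^j\sum_i\beta_i\rho_i$. ∎

Relation (5) is the Christoffel–Geronimus relation of [Z]. Given (5) and width at most $j+2$, the equations (1) with $n+m\ge j$ are, by substitution, exactly Zhedanov's reduced system
$$\sum_{s=-1}^j\big(K_m^{(s)}-\mu_n\varepsilon_s\big)g_{n+m-s}=0 .$$
The finitely many equations with $n+m<j$ are kept in the form (1), since their reduced form would involve moments of negative index. By Theorem 1, the two sets of equations together are necessary and sufficient.

## 4. From banded operators to recurrences

Proposition 5 of [Z] asserts that width at most $w$ forces a recurrence of order at most $w$. This is false.

**Counterexample.** Let $\sigma=\tau$ be the standard Gaussian functional. Its odd moments vanish, and $g_{N+1}=Ng_{N-1}$. Put $c_n=1$ for even $n$ and $c_n=2$ for odd $n$, and let
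$$\mu_n=c_nn,\qquad \mathcal Rx^m=c_{m+1}\,(x^{m+1}-mx^{m-1}).$$
Then
$$\sigma(x^n\,\mathcal Rx^m)=c_{m+1}\,n\,g_{n+m-1}=\mu_n\,g_{n+m-1},$$
because both sides vanish unless $n\equiv m+1\pmod 2$. So (1) holds, and $\mathcal R$ has width at most $3$. However,
$$\sum_n\mu_nz^n=\frac{3z}{2(1-z)^2}+\frac{z}{2(1+z)^2}.$$
For any recurrence, the product of this series with $\sum\alpha_iz^i$ is a polynomial. Hence $(1-z^2)^2$ divides $\sum\alpha_iz^i$, and the order is at least $4$.

The argument in [Z] obtains the $\alpha_i$ as $w\times w$ minors of the array $(K_m^{(s)})$. These all vanish when the $w$ diagonals are linearly dependent, as they are here. The next theorem covers every case.

**Theorem 3.** *Suppose $\mathcal R$ has width at most $w$, where $w\ge2$. Then $\mu$ has a recurrence of order at most $w(w-1)$. It has one of order at most $w$ if only finitely many $\tilde g_n$ vanish. The latter condition holds whenever the $w$ diagonals are linearly independent.*

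*Proof.* Let $V$ be the span of all the $\rho_m$, so that $\dim V\le w$. Choose $N_0\ge w$ such that $\rho_0,\dots,\rho_{N_0}$ span $V$. By (3),
$$N\ge N_0,\ \ t_N=0\quad\Longrightarrow\quad\sigma(x^N\rho)=0\ \text{ for all }\rho\in V.\tag{6}$$

*Step 1: for $N\ge N_0$, the $w-1$ numbers $t_{N-w+2},\dots,t_N$ do not all vanish.* Suppose they do. Compute $\sigma(x^N\rho_0\rho_{N+1})$ in two ways. Expanding $\rho_0=\nu_1x+R_{00}$ gives
$$\nu_1\,\sigma(x^{N+1}\rho_{N+1})+R_{00}\,\sigma(x^N\rho_{N+1})=0,$$
by (3), $\mu_0=0$ and (6). Expanding $\rho_{N+1}$ and using (3) with $m=0$ gives
$$\sum_{s=-1}^{w-2}K_{N+1}^{(s)}\,\mu_{N-s}\,t_{N-s}=\nu_{N+2}\,\mu_{N+1}\,t_{N+1}.$$
So $t_{N+1}=0$. By induction all later terms vanish, contradicting (F).

*Step 2: the recurrence.* Put $L=1$ if only finitely many $t_N$ vanish, and $L=w-1$ otherwise. The $Lw+1$ vectors
$$(\rho_i,\dots,\rho_{i+L-1})\in V^L\qquad(0\le i\le Lw)$$
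are linearly dependent. So there are $\alpha_0,\dots,\alpha_{Lw}$, not all zero, with $\sum_i\alpha_i\rho_{m+i}=0$ for $0\le m<L$. For each large $n$, one of these $m$ has $t_{n+m}\ne0$. Then (4) gives $\sum_i\alpha_i\mu_{n-i}=0$.

*Step 3: independent diagonals.* In this case $V$ is the whole span of $x,1,\dots,x^{2-w}$. If $t_N=0$ for some $N\ge N_0$, then (6) gives $g_{N-w+2}=\dots=g_{N+1}=0$. Since $\mu_kt_k=\nu_1g_{k+1}+R_{00}g_k$, we get $t_{N-w+2}=\dots=t_N=0$, contrary to Step 1. ∎

Theorems 2 and 3 prove the equivalence announced in [Z]: **$\mathcal R$ is banded if and only if $\mu$ satisfies a linear recurrence with constant coefficients.** For $w=2$ we recover the second-order recurrence of [Z, §3]. I do not claim that $w(w-1)$ is optimal for larger $w$.

## 5. The elliptic example

For completeness we verify Zhedanov's elliptic example [Z, §7], which is not new. Let $y(z)$ be the Weierstrass sigma function evaluated at a fixed nonzero multiple of $z$. We use Frobenius's determinant formula [Fr]:
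$$\det\left[\frac{y(\lambda+u_i+v_k)}{y(u_i+v_k)}\right]_{i,k=1}^r
=y(\lambda)^{r-1}\,y\Big(\lambda+\sum_i(u_i+v_i)\Big)\,
\frac{\prod_{i<k}y(u_k-u_i)\,y(v_k-v_i)}{\prod_{i,k}y(u_i+v_k)} .$$

Assume that $y$ does not vanish at $b-a$, nor at $n+1$, $n+a$ or $b+na+n(n+1)$ for any $n\ge0$. Put
$$\mu_n=\frac{y(n)}{y(n+a)},\qquad g_n=\frac{y(a)\,y(n+b)}{y(b)\,y(n+a)},\qquad
\tilde g_n=\frac{y(a)\,y(b-a)\,y(n+a+b+2)}{y(b)^2\,y(n+a+2)} .$$

Take $\lambda=b-a$. With $u_i=a+i-1$ and $v_k=k-1$, the formula shows that all Hankel determinants of $(g_n)$ are nonzero. So the orthogonal polynomials $P_n$ exist. With $r=2$, $u=(a,a+n)$ and $v=(0,m+1)$, it gives
$$g_{n+m+1}-g_ng_{m+1}=\mu_n\,\mu_{m+1}\,\tilde g_{n+m-1}.$$
This is (1) for $\mathcal Rx^m=(x^{m+1}-g_{m+1})/\mu_{m+1}$. By Theorem 1 the $P_n$ are umbral classical, and no separate check that $\tau$ is nondegenerate is needed.
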